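\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inv}{^{-1}}
\newcommand{\kk}{\mathcal K}
\newcommand{\ks}{\kk^*}
\newcommand{\oo}{\mathcal O}
\newcommand{\ox}{\oo^\times}
\newcommand{\os}{\oo^*}
\newcommand{\osbar}{\overline{\os}}
\newcommand{\kmo}{\kk/\oo}
\newcommand{\rr}{\mathcal R}
\newcommand{\pp}{\mathcal P}
\newcommand{\po}{P_\oo}
\newcommand{\pk}{P_\kk}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\matr}[2]{\begin{pmatrix}1&#1\\0&#2\end{pmatrix}}

\begin{document}

\title[Hecke C*-algebras and Bessel's inequality]
{Equilibrium states on Hecke C*-algebras\\ and Bessel's inequality}
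\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the phase transition theorem of Laca and van
Frankenhuijsen for the Hecke C*-algebra of a number field of class number
one, starting from the definition of the algebra. At high temperature, both
the uniqueness of the equilibrium state and its type come from Bessel's
inequality, applied to the projections that express divisibility by a prime.
The arithmetic input is a count of lattice points in a cube. No dilation,
ergodicity theorem, Dirichlet character or $L$-series is needed. We also show
that the original statement requires a correction at $\beta=0$.
\end{abstract}

\maketitle

\section*{Introduction}

Bost and Connes \cite{BC} discovered that the Hecke C*-algebra of the affine
groups over $\Z$ and $\Q$ has a phase transition at inverse temperature
$\beta=1$. Laca and van Frankenhuijsen \cite[Theorem 3.1]{LvF} proved the
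analogous theorem for the full affine groups of a number field of class number
one. For $\beta>1$ a compact group permutes the extreme KMS$_\beta$ states
freely and transitively, whereas for $0<\beta\le1$ there is a single
KMS$_\beta$ state, and it has type III.

The difficulty lies in the interval $0<\beta\le1$. There the proof in
\cite{LvF} adapts Neshveyev's argument for $\Q$ \cite{N1}. The shortest
complete version of that argument for number fields that we know is due to
Laca, Larsen and Neshveyev \cite[Theorem 2.1]{LLN}; see \cite{LNT} for the
relation of their systems to Hecke algebras. One passes to a group action on
an adelic space and proves that it is ergodic. For this one computes the
projection onto the functions invariant under finitely many primes, applies it
to functions built from Dirichlet characters, and compares $L$-series with the
zeta function as the set of primes grows. The type is a separate matter: in
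\cite{N2} it is found, in the sharper form III$_1$, from the prime ideal
theorem and the asymptotic ratio set.

We use one observation for both questions. In any KMS$_\beta$ state $\phi$,
the range projections of the isometries $\mu_p$ attached to the primes are
independent events of probability $N_p^{-\beta}$. After centering they are
orthogonal, and Bessel's inequality gives
\[
\sum_p N_p^{-\beta}\,|\phi(\mu_p^*x\mu_p)-\phi(x)|^2\le\phi(x^*x).
\]
If $x$ is one of the generators $\theta_r$, $r\in\kmo$, this says that
$\phi(\theta_{pr})=\phi(\theta_r)$ outside a sparse set of primes. A sparse
set can be avoided in every residue class, so $\phi(\theta_r)$ depends only on
the denominator of $r$, and this determines $\phi$. If $x$ runs through a
unitary group implementing the dynamics, the inequality contradicts
$\sum_pN_p^{-\beta}=\infty$, so the type is III.

The inequality is the counterpart for KMS states of Elliott's dual form of the
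Tur\'an--Kubilius inequality \cite[Chapter 4]{Ell}. Our way of avoiding a
sparse set of primes is modelled on Erd\H os's proof that $\sum1/p$ diverges
\cite{Erd}. The series that rules out semifiniteness is of the kind familiar
from Connes' invariant $T$ for infinite tensor products \cite{C1}.

Sections \ref{S:hecke} and \ref{S:model} read off the structure of the algebra
from its defining representation. The description is that of \cite{LvF}, and
of \cite{BC,LR} for $\Q$, but we need no presentation or universal property.
In Section \ref{S:main} we state and prove the theorem. The reduction to
measures and the treatment of $\beta>1$ follow the ideas of Laca \cite{L}, and
are proved here in full. Section \ref{S:zero} concerns $\beta=0$, where the
statement in \cite{LvF} fails for $\kk\ne\Q$ under the usual definition of a
KMS$_0$ state. Besides basic facts on number fields and operator algebras, we
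quote only the general theorems listed at the end of Section \ref{S:main}.

\section{The Hecke algebra and its generators}\label{S:hecke}

Throughout, $\kk$ is a number field of degree $d$ and class number one, with
ring of integers $\oo$, unit group $\os$ and semigroup of nonzero integers
$\ox$. We write $N_x=|N_{\kk/\Q}(x)|$. Choose a generator of each nonzero
prime ideal, and call these generators \emph{primes}. They form a set $\pp$,
which generates a monoid $S\cong\ox/\os$ and a group $\Gamma\cong\ks/\os$. The
letters $a,b$ denote elements of $S$, and $p,q$ denote primes. The
\emph{denominator} of $r\in\kmo$ is the $b\in S$ that generates its
annihilator. The elements of denominator $b$ are the $g/b$ with
$g\in(\oo/b\oo)^*$, and there are $\Phi(b)=N_b\prod_{p\mid b}(1-N_p\inv)$ of
them.

Put
\[
\po=\matr{\oo}{\os},\quad \pk=\matr{\kk}{\ks},\quad
n_y=\matr{y}{1},\quad m_x=\matr{0}{x}.
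\]
The right cosets of $\po$ are the sets $\po n_ym_x$, parametrized without
repetition by $x\in\Gamma$ and $y\in\kmo$. From $m_xn_y=n_{y/x}m_x$ we get,
with $r,s\in\kmo$,
\begin{equation}\label{E:cosets}
\po n_r\po=\bigsqcup_{s\in\os r}\po n_s,\qquad
\po m_a\po=m_a\po=\bigsqcup_{as=0}\po n_sm_a .
\end{equation}
The orbit $\os r$ is finite, because its elements have the same denominator;
let $R(r)$ be its size. Taking inverses gives $\po m_a\inv\po=\po m_a\inv$,
and therefore
\begin{equation}\label{E:product}
(\po m_a\inv\po)(\po n_y\po)(\po m_b\po)=\po\,m_a\inv n_ym_b\,\po
\qquad(y\in\kk).
\end{equation}
Every double coset has this form, so it is a finite union of right cosets.
Thus $(\pk,\po)$ is a Hecke pair.

Write $[D]$ for the indicator function of $D\subset\pk$. The Hecke algebra is
spanned by the $[D]$ with $D$ a double coset. Its product is convolution over
$\po\backslash\pk$, and $[D]^*=[D\inv]$. It acts on $\ell^2(\po\backslash\pk)$
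by $[D]*[\po g]=[Dg]$, and its norm closure there is $A=C^*_r(\pk,\po)$. Set
\[
\theta_r=R(r)\inv[\po n_r\po],\qquad \mu_a=N_a^{-1/2}[\po m_a\po].
\]
The canonical dynamics $\sigma_t$ of a Hecke C*-algebra \cite{BC} multiplies
$[D]$ by $(R/L)^{it}$, where $R$ and $L$ count the right and left cosets in
$D$. By \eqref{E:cosets},
\[
\sigma_t(\theta_r)=\theta_r,\qquad\sigma_t(\mu_a)=N_a^{it}\mu_a.
\]

\begin{lemma}\label{L:generators}
The products $\mu_a^*\theta_r\mu_b$ span the Hecke algebra. On the orthonormal
basis $\epsilon_{x,y}=[\po n_ym_x]$ we have
\[
\theta_r\epsilon_{x,y}=\frac1{R(r)}\sum_{s\in\os r}\epsilon_{x,y+s},\qquad
\mu_a\epsilon_{x,y}=N_a^{-1/2}\sum_{as=y}\epsilon_{ax,s}.
\]
\end{lemma}

\begin{proof}
The three factors of $\mu_a^*\theta_r\mu_b$ are nonnegative functions, so the
support of the product is the single double coset \eqref{E:product}, with $y$
a representative of $r$. This proves the first claim. The formulas follow on
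multiplying \eqref{E:cosets} on the right by $n_ym_x$.
\end{proof}

\section{The adelic model}\label{S:model}

Let $\rr=\prod_p\oo_p$ be the ring of integral adeles and $W=\rr^*$. By local
duality \cite[\S2.2]{Tate}, the trace pairing $\langle\cdot,\cdot\rangle$
identifies the dual group of $\kmo=\bigoplus_p\kk_p/\oo_p$ with the product
$X=\prod_p\mathfrak D_p\inv$ of the local inverse differents. This is a free
$\rr$-module of rank one, and $\langle wr,z\rangle=\langle r,wz\rangle$ for
$w\in\rr$. Multiplication by $a$ is an isomorphism of $X$ onto the open
subgroup $aX$, which has index $N_a$ and is the annihilator of $\{s:as=0\}$.
The generators of the module $X$, called extreme points in \cite{LvF}, form
the compact set $\partial X=X\setminus\bigcup_ppX$, on which $W$ acts freely
and transitively.

Let $\osbar$ be the closure of $\os$ in $W$, and put $\Omega=X/\osbar$ and
$\partial\Omega=\partial X/\osbar$. We regard functions on $\Omega$ as
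invariant functions on $X$. For a function $f$ on $X$, let $\alpha_a(f)$ be
equal to $f(a\inv z)$ at $z\in aX$ and to zero elsewhere. Thus
$e_a=\alpha_a(1)$ is the indicator function of $aX$.

\begin{proposition}\label{P:model}
The C*-algebra generated by the $\theta_r$ can be identified with $C(\Omega)$
in such a way that
\begin{equation}\label{E:theta}
\theta_r(z)=\frac1{R(r)}\sum_{s\in\os r}\langle s,z\rangle,\qquad
N_be_b=\sum_{br=0}\theta_r .
\end{equation}
The $\mu_a$ are isometries with $\mu_a\mu_b=\mu_{ab}$, and for
$f\in C(\Omega)$,
\begin{equation}\label{E:relations}
\mu_af\mu_a^*=\alpha_a(f),\qquad f\mu_a=\mu_af(a\,\cdot),\qquad
\mu_b^*\mu_a=\mu_a\mu_b^*\ \text{ for coprime }a,b.
\end{equation}
The monomials $\mu_af\mu_b^*$ with $a,b$ coprime span a dense subspace of $A$.
\end{proposition}

\begin{proof}
Apply the Fourier transform
$\epsilon_{x,y}\mapsto\delta_x\otimes\langle y,\cdot\rangle$, a unitary onto
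$\ell^2(\Gamma)\otimes L^2(X)$. By Lemma \ref{L:generators}, $\theta_r$
becomes multiplication by the function in \eqref{E:theta}, which is the
$\osbar$-average of $\langle r,\cdot\rangle$. Characters span a dense subspace
of $C(X)$, so their averages span a dense subspace of $C(\Omega)$. Averaging
the identity $N_be_b=\sum_{br=0}\langle r,\cdot\rangle$ completes
\eqref{E:theta}.

Since $\sum_{as=y}\langle s,\cdot\rangle=N_a\alpha_a(\langle y,\cdot\rangle)$,
the operator $\mu_a$ becomes
\[
\delta_x\otimes\xi\longmapsto\delta_{ax}\otimes N_a^{1/2}\alpha_a(\xi).
\]
This is an isometry with range projection $e_a$, it is multiplicative in $a$,
and it satisfies the first two relations. If $a,b$ are coprime then
$e_be_a=e_{ab}$, so
$\mu_b^*\mu_a=\mu_b^*e_be_a\mu_a=\mu_b^*\mu_{ab}\mu_{ab}^*\mu_a=\mu_a\mu_b^*$.
Finally, if $b/a=b'/a'$ in lowest terms, the relations give
$\mu_a^*\theta_r\mu_b=\mu_{b'}\theta_{a'br}\mu_{a'}^*$, so density follows
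from Lemma \ref{L:generators}.
\end{proof}

Two commuting actions on $A$ are visible in this model. For $w\in W$,
conjugation by the unitary $\delta_x\otimes\xi\mapsto\delta_x\otimes
\xi(w\,\cdot)$ fixes $\mu_a$ and sends $\theta_r$ to $\theta_{wr}$. This
defines the action $\gamma$ of the \emph{symmetry group} $W/\osbar$. For
$\kappa\in\hat\Gamma$, conjugation by
$\delta_x\otimes\xi\mapsto\kappa(x)\delta_x\otimes\xi$ fixes $C(\Omega)$ and
multiplies $\mu_a$ by $\kappa(a)$. This defines the \emph{dual action}
$\hat\alpha$. Averaging over the compact group $\hat\Gamma$ gives a faithful
conditional expectation $E\colon A\to C(\Omega)$. It annihilates the monomials
with $(a,b)\ne(1,1)$, and it commutes with the maps $y\mapsto\mu_ay\mu_a^*$
and $y\mapsto\mu_a^*y\mu_a$.

\section{The phase transition}\label{S:main}

For $0<\beta<\infty$, a state $\phi$ is KMS$_\beta$ if
$\phi(xy)=\phi(y\sigma_{i\beta}(x))$ for all monomials $x$ and all $y\in A$.
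It is a ground state if, for the same $x$ and $y$, the function
$z\mapsto\phi(y\sigma_z(x))$ is bounded on the upper half-plane. It is
KMS$_\infty$ if it is a weak* limit of KMS$_\beta$ states with
$\beta\to\infty$. By a KMS$_0$ state we mean an $\hat\alpha$-invariant tracial
state. At $\beta=0$, therefore, invariance is a hypothesis and not a
conclusion; Proposition \ref{P:zero} shows that this cannot be avoided.

\begin{theorem}[{\cite[Theorem 3.1]{LvF}}]\label{main}
Let $\kk$ have class number one. Every KMS$_\beta$ state of $(A,\sigma)$ is
$\hat\alpha$-invariant, so its values on the $\theta_r$ determine it. The
ground states coincide with the KMS$_\infty$ states, and the following hold.
\begin{enumerate}
\item[(i)] For $0\le\beta\le\infty$, exactly one KMS$_\beta$ state
$\phi_\beta$ is $\gamma$-invariant. If $r$ has denominator $b$, then
\[
\phi_\beta(\theta_r)=N_b^{-\beta}\prod_{p\mid b}
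\frac{1-N_p^{\beta-1}}{1-N_p\inv},
\]
understood as a limit when $\beta=\infty$.

\item[(ii)] For $0\le\beta\le1$ there is no other KMS$_\beta$ state. For
$0<\beta\le1$, the GNS representation of $\phi_\beta$ generates a hyperfinite
factor of type III.

\item[(iii)] For $1<\beta\le\infty$, the extreme KMS$_\beta$ states
$\phi_{\chi,\beta}$ are parametrized by $\chi\in\partial\Omega$, with
\begin{align*}
\phi_{\chi,\infty}(\theta_r)&=\frac1{R(r)}\sum_{s\in\os r}\langle s,\chi\rangle,\\
\phi_{\chi,\beta}(\theta_r)&=\frac1{\zeta_\kk(\beta)}\sum_{a\in S}
\frac{N_a^{-\beta}}{R(r)}\sum_{s\in\os r}\langle as,\chi\rangle
\qquad(\beta<\infty).
\end{align*}
The states $\phi_{\chi,\infty}$ are pure, and their GNS representations are
faithful and pairwise inequivalent. The states $\phi_{\chi,\beta}$ and
$\phi_{\chi,\infty}$ are quasiequivalent, and
$\phi_{\chi,\infty}\mapsto\phi_{\chi,\beta}$ extends to an affine
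homeomorphism $T_\beta$ from the KMS$_\infty$ states onto the KMS$_\beta$
states. We have $\phi_{\chi,\beta}\circ\gamma_w=\phi_{w\chi,\beta}$, and this
action of $W/\osbar$ is free and transitive.

\item[(iv)] For every $\chi$, the Hamiltonian $H_\chi$ of $\phi_{\chi,\infty}$
is diagonal with eigenvalue list $(\log N_a)_{a\in S}$. Hence
$\Tr e^{-\beta H_\chi}$ is the Dedekind zeta function $\zeta_\kk(\beta)$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. Call a probability measure $\nu$
on $\Omega$ \emph{$\beta$-scaling} if $\nu(aZ)=N_a^{-\beta}\nu(Z)$ for all
$a\in S$ and all Borel sets $Z$; equivalently,
$\nu\circ\alpha_a=N_a^{-\beta}\nu$ on $C(\Omega)$. We put $N_1^{-\infty}=1$
and $N_a^{-\infty}=0$ for $a\ne1$, so that the $\infty$-scaling measures are
those carried by $\partial\Omega$. Until the two notions have been shown to
agree, the case $\beta=\infty$ refers to ground states.

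\begin{proposition}\label{P:scaling}
For $0\le\beta\le\infty$, the KMS$_\beta$ states are the states $\nu\circ E$
with $\nu$ a $\beta$-scaling measure. The ground states are exactly the states
that vanish on every $e_p$.
\end{proposition}

\begin{proof}
Let $\beta<\infty$. The KMS identity passes to products and adjoints of the
elements $x$, so it is equivalent to
\begin{equation}\label{E:kms}
\phi(fy)=\phi(yf),\qquad\phi(\mu_ay)=N_a^{-\beta}\phi(y\mu_a)
\qquad(f\in C(\Omega),\ a\in S,\ y\in A).
\end{equation}
Taking $y=f\mu_a^*$ shows that $\nu=\phi|_{C(\Omega)}$ is $\beta$-scaling. If
$a,b$ are coprime, then by \eqref{E:relations}
\[
\phi(\mu_af\mu_b^*)=N_a^{-\beta}\phi(f\mu_b^*\mu_a)
=N_a^{-\beta}\phi(\mu_af(a\,\cdot)\mu_b^*).
\]
Iteration gives $|\phi(\mu_af\mu_b^*)|\le N_a^{-k\beta}\|f\|$ for every $k$.
So for $\beta>0$ this value vanishes if $a\ne1$, and by taking adjoints also
if $b\ne1$. Hence $\phi=\nu\circ E$, as holds by definition for $\beta=0$.
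Conversely, $E(fy)=E(yf)$ and
\[
\alpha_a(E(y\mu_a))=E(\mu_aye_a)=E(e_a\mu_ay)=E(\mu_ay),
\]
so $\nu\circ E$ satisfies \eqref{E:kms} whenever $\nu$ is $\beta$-scaling.

A ground state vanishes on $e_p$, because
$\phi(\mu_p\sigma_z(\mu_p^*))=N_p^{-iz}\phi(e_p)$. Now let $\phi$ be any state
that vanishes on all $e_p$. By the Cauchy--Schwarz inequality it vanishes on
$\mu_aA$ and on $A\mu_a^*$ for $a\ne1$. Thus $\phi=\nu\circ E$ with $\nu$
carried by $\partial\Omega$. Also $\phi(y\sigma_z(\mu_af\mu_b^*))$ is zero for
$b\ne1$ and equals $N_a^{iz}\phi(y\mu_af)$ for $b=1$, so $\phi$ is a ground
state.
\end{proof}

\begin{proof}[Proof of part \textup{(i)}]
The $W$-orbit of $r$ consists of the elements with the same denominator $b$.
So $\nu$ is $W$-invariant precisely when $\nu(\theta_r)$ is a function $c(b)$
of the denominator. If moreover $\nu(b\Omega)=N_b^{-\beta}$ for all $b$, then
\eqref{E:theta} gives $\sum_{a\mid b}\Phi(a)c(a)=N_b^{1-\beta}$, and M\"obius
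inversion yields
\[
\Phi(b)c(b)=N_b^{1-\beta}\prod_{p\mid b}(1-N_p^{\beta-1}).
\]
Hence at most one probability measure has these two properties, and it
satisfies the stated formula.

To construct one, spread the mass $N_{p^k}^{-\beta}-N_{p^{k+1}}^{-\beta}$
uniformly over the $\oo_p^*$-orbit
$p^k\mathfrak D_p\inv\setminus p^{k+1}\mathfrak D_p\inv$ for each $k\ge0$; if
$\beta=0$, put all the mass at $0$. The product over $p$ of these measures has
an image $\nu$ on $\Omega$ with both properties. For $\beta<\infty$ the
measure $Z\mapsto N_a^\beta\nu(aZ)$ has them too, so it equals $\nu$, and
$\nu$ is $\beta$-scaling. For $\beta=\infty$, $\nu$ is carried by
$\partial\Omega$.
\end{proof}

\begin{proof}[Proof of parts \textup{(iii)} and \textup{(iv)}]
Let $1<\beta<\infty$ and let $\nu$ be $\beta$-scaling. The sets $p\Omega$ are
independent, so
$\nu(\partial\Omega)=\prod_p(1-N_p^{-\beta})=\zeta_\kk(\beta)\inv$. The
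disjoint sets $a\,\partial\Omega$ therefore have total measure one, and
\[
\nu(f)=\frac1{\zeta_\kk(\beta)}\sum_{a\in S}N_a^{-\beta}
\int_{\partial\Omega}f(a\chi)\,d\rho(\chi),
\qquad\rho=\zeta_\kk(\beta)\,\nu|_{\partial\Omega}.
\]
Conversely, any probability measure $\rho$ on $\partial\Omega$ gives a
$\beta$-scaling measure in this way, since $a\chi\in b\Omega$ if and only if
$b\mid a$. By Proposition \ref{P:scaling}, the formula
\[
T_\beta(\psi)=\frac1{\zeta_\kk(\beta)}\sum_{a\in S}N_a^{-\beta}\,
\psi(\mu_a^*\,\cdot\,\mu_a)
\]
defines an affine bijection from the ground states onto the KMS$_\beta$
states. It is continuous, hence a homeomorphism. Since $T_\beta(\psi)\to\psi$
as $\beta\to\infty$, ground states are KMS$_\infty$. Conversely, KMS$_\infty$
states vanish on every $e_p$, so they are ground states.

The extreme points come from the point masses $\rho=\delta_\chi$. They are
$\phi_{\chi,\infty}(x)=E(x)(\chi)$ and
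$\phi_{\chi,\beta}=T_\beta(\phi_{\chi,\infty})$. Their values follow from
\eqref{E:theta}, and the action of $\gamma$ on them is the free transitive
action of $W/\osbar$ on $\partial\Omega$. The ground states form a face of the
state space, so $\phi_{\chi,\infty}$ is pure.

Let $(\pi,\xi)$ be the GNS representation of $\phi_{\chi,\infty}$. We have
$\pi(f)\xi=f(\chi)\xi$, and $\pi(\mu_b^*)\xi=0$ for $b\ne1$. So the vectors
$\xi_a=\pi(\mu_a)\xi$ span a dense subspace, and they are orthonormal because
$E(\mu_b^*\mu_a)=0$ for $a\ne b$. The Hamiltonian is defined by
$e^{itH_\chi}\pi(x)\xi=\pi(\sigma_t(x))\xi$, so
$H_\chi\xi_a=(\log N_a)\xi_a$. This proves (iv).

Next,
\[
(\pi(x)\xi_a,\xi_a)=\phi_{\chi,\infty}(\mu_a^*x\mu_a)=E(x)(a\chi).
\]
Thus $\phi_{\chi,\beta}=\zeta_\kk(\beta)\inv\Tr(e^{-\beta H_\chi}\pi(\cdot))$
is a normal state of the irreducible representation $\pi$, which gives the
quasiequivalence. If $\pi(x)=0$, then $E(x^*x)$ vanishes on $S\chi$. This set
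is dense in $\Omega$, since $\ox$ is dense in $\rr$, and so $x=0$. Finally,
the only vectors annihilated by all $\pi(e_p)$ are the multiples of $\xi_1$.
Hence $\phi_{\chi,\infty}$ is the only ground state among the vector states of
$\pi$, and the equivalence class of $\pi$ determines $\chi$.
\end{proof}

Part (ii) rests on the next two propositions.

\begin{proposition}\label{P:bessel}
Let $\phi$ be a KMS$_\beta$ state with $0<\beta<\infty$, extended normally to
the von Neumann algebra $M$ generated by its GNS representation. Then
\begin{equation}\label{E:bessel}
\sum_{p\in\pp}N_p^{-\beta}\,|\phi(\mu_p^*x\mu_p)-\phi(x)|^2\le\phi(x^*x)
\qquad(x\in M).
\end{equation}
\end{proposition}

\begin{proof}
Put $h_p=e_p-N_p^{-\beta}$. Since $\phi(e_a)=N_a^{-\beta}$ and $e_pe_q=e_{pq}$
for $p\ne q$, the $h_p$ are orthogonal for the inner product $\phi(y^*x)$, and
$0<\phi(h_p^2)\le N_p^{-\beta}$. By \eqref{E:kms} and normality,
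\[
\phi(h_px)=N_p^{-\beta}\bigl(\phi(\mu_p^*x\mu_p)-\phi(x)\bigr).
\]
Now apply Bessel's inequality
$\sum_p|\phi(h_px)|^2/\phi(h_p^2)\le\phi(x^*x)$.
\end{proof}

\begin{proposition}\label{P:sieve}
Let $B$ be a set of primes not dividing $b$, with
$\sum_{p\in B}N_p\inv<\infty$. Then every residue class of $\oo$ modulo $b$
contains a nonzero nonunit with no prime factor in $B$. In particular,
$\sum_{p\in\pp}N_p\inv=\infty$.
\end{proposition}

\begin{proof}
Identify $\oo$ with $\Z^d$, with the maximum norm, and measure densities along
the cubes $Q_T=\{x\in\oo:\|x\|\le T\}$, $T=1,2,\dots$. The field norm is a
homogeneous polynomial $P$ of degree $d$, so $N_x\le(C\|x\|)^d$ for some
constant $C$. Distinct multiples of $p$ are therefore at distance at least
$\ell=N_p^{1/d}/C$. If $Q_T$ contains a nonzero multiple of $p$, then
$\ell\le T$, and the open cubes of side $\ell$ centered at the multiples of
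$p$ in $Q_T$ are disjoint and lie in a cube of side $3T$. Hence, for all $p$
and $T$, the nonzero multiples of $p$ make up a proportion at most
$(3C)^d/N_p$ of $Q_T$.

Put $\delta=N_b\inv\prod_{p\in B}(1-N_p\inv)>0$, and choose a finite set
$F\subset B$ with $(3C)^d\sum_{p\in B\setminus F}N_p\inv<\delta$. By the
Chinese remainder theorem, the elements of the given class with no prime
factor in $F$ have density at least $\delta$. The nonzero elements with a
prime factor in $B\setminus F$ have upper density less than $\delta$. Zero and
the units have density zero, being roots of the nonzero polynomial $P^3-P$. So
an element of the required kind exists. For the last assertion, note that the
conclusion is absurd for $b=1$ and $B=\pp$.
\end{proof}

\begin{proof}[Proof of uniqueness in part \textup{(ii)}]
A $0$-scaling measure is carried by $\bigcap_aa\Omega=\{0\}$, which settles
$\beta=0$. Let $\phi$ be a KMS$_\beta$ state with $0<\beta\le1$. Fix $b$, let
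$Y$ be the finite set of elements of $\kmo$ of denominator $b$, and put
\[
\Delta(p)=\sum_{s\in Y}|\phi(\theta_{ps})-\phi(\theta_s)|^2,\qquad
B=\{p\nmid b:\Delta(p)\ne0\}.
\]
Since $\mu_p^*\theta_s\mu_p=\theta_{ps}$, inequality \eqref{E:bessel} gives
$\sum_pN_p^{-\beta}\Delta(p)<\infty$. But $\Delta(p)$ depends only on $p$
modulo $b$, so it is bounded away from zero on $B$. As $\beta\le1$, it follows
that $\sum_{p\in B}N_p\inv<\infty$.

Given $r,s\in Y$, write $s=gr$ with $g\in\oo$ prime to $b$. Only the class of
$g$ modulo $b$ matters, so by Proposition \ref{P:sieve} we may take $g$ to be
a unit times a product of primes outside $B$. Multiplication by each of these
factors permutes $Y$ and preserves the function $y\mapsto\phi(\theta_y)$ on
$Y$. Hence $\phi(\theta_s)=\phi(\theta_r)$. Thus $\phi$ is $\gamma$-invariant,
and $\phi=\phi_\beta$ by (i).
\end{proof}

For the remaining assertion we use three general facts.
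\begin{enumerate}
\item[(a)] For $0<\beta<\infty$, an extreme KMS$_\beta$ state generates a
factor. Its normal extension is faithful, with modular group extending
$t\mapsto\sigma_{-\beta t}$ \cite[\S5.3]{BR}.
\item[(b)] The modular group of a faithful normal state on a semifinite von
Neumann algebra is implemented by a strongly continuous unitary group in that
algebra \cite[Theorem VIII.3.14]{Tak}.
\item[(c)] If a compact group acts continuously on a C*-algebra with nuclear
fixed point algebra, then the C*-algebra is nuclear \cite[Theorem 4.5.2]{BO}.
A nuclear C*-algebra generates an injective von Neumann algebra in every
representation \cite{EL}, and injective factors with separable predual are
hyperfinite \cite{C2}.
\end{enumerate}

\begin{proof}[End of the proof of part \textup{(ii)}]
Let $0<\beta\le1$, and let $M$ be the von Neumann algebra of
$\phi=\phi_\beta$. By uniqueness and (a), $M$ is a factor. Since $A$ is
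separable and the fixed point algebra of $\hat\alpha$ is commutative, $M$ is
hyperfinite by (c).

Suppose that $M$ is semifinite. By (a) and (b), $\sigma$ is implemented by a
strongly continuous group of unitaries $u_t\in M$. Then
$\mu_p^*u_t\mu_p=N_p^{it}u_t$. Choose $\varepsilon>0$ such that
$|\phi(u_t)|\ge1/2$ for $0\le t\le\varepsilon$. For these $t$, inequality
\eqref{E:bessel} with $x=u_t$ gives
\[
\sum_pN_p^{-\beta}\,|N_p^{it}-1|^2\le4 .
\]
The mean of $|N_p^{it}-1|^2$ over $[0,\varepsilon]$ is
$2-2\sin(\varepsilon\log N_p)/(\varepsilon\log N_p)$, which exceeds $1$ for
all but finitely many $p$. So $\sum_pN_p^{-\beta}<\infty$, contrary to
Proposition \ref{P:sieve}. Hence $M$ has type III, and Theorem \ref{main} is
proved.
\end{proof}

\begin{remark}
Neshveyev observed, for $\Q$, that uniqueness forces some form of Dirichlet's
theorem \cite[Remark (i)]{N1}. Proposition \ref{P:sieve} supplies that form.
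It implies that $\sum N_p\inv$ diverges over the primes whose classes lie
outside a given proper subgroup of $(\oo/b\oo)^*$ containing the image of
$\os$. We never need to know that a particular class contains a prime.
\end{remark}

\section{Considerations at infinite temperature}\label{S:zero}

The statement in \cite{LvF} includes $\beta=0$. If a KMS$_0$ state is taken to
be a $\sigma$-invariant tracial state, as is usual, then the formula in (i)
remains valid, but the invariance and uniqueness assertions hold only for
$\Q$. Neshveyev and Rustad found the same phenomenon for function fields
\cite[Proposition 1.2]{NR}.

\begin{proposition}\label{P:zero}
Every tracial state of $A$ agrees with $\phi_0$ on $C(\Omega)$. If $\kk=\Q$,
then $\phi_0$ is the only $\sigma$-invariant tracial state. If $\kk\ne\Q$,
there is a tracial state that is invariant under $\sigma$ and $\gamma$ but not
under $\hat\alpha$.
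\end{proposition}

\begin{proof}
A tracial state takes the value $1$ on each $e_a$, so it restricts to
evaluation at $0$. For $\kk=\Q$ the norm is injective on $S$, so a
$\sigma$-invariant state annihilates $\mu_af\mu_b^*$ for $a\ne b$. This proves
the first two claims.

If $\kk\ne\Q$, take distinct primes $p,q$ above a rational prime that splits
completely, for example $2\pm i$ in $\Q(i)$. Then $N_p=N_q$, so
$v=\mu_p\mu_q^*$ is fixed by $\sigma$ and $\gamma$. The GNS representation
$\pi_0$ of the trace $\phi_0$ sends $f\in C(\Omega)$ to the scalar $f(0)$.
Hence the $\pi_0(\mu_a)$ are commuting unitaries, and $\pi_0(A)$ is
commutative. Since $\phi_0(v)=\phi_0(v^2)=0$, the formula
\[
\psi(x)=\tfrac12\,\phi_0\bigl((1+v)^*x(1+v)\bigr)
\]
defines a tracial state with $\psi(v)=1/2$, invariant under $\sigma$ and
$\gamma$. As $E(v)=0$, it is not $\hat\alpha$-invariant.
\end{proof}

\end{document}
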